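# Which compact group actions are Hamiltonian for a folded symplectic form?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an existence h-principle for folded symplectic forms with moment maps, for every compact Lie group and with a prescribed fold. As a consequence, an effective $T^n$-action on a closed oriented $2n$-manifold is toric folded symplectic if and only if it is locally standard and its orbit space is stably parallelizable. In particular, every quasitoric manifold is toric folded symplectic. A circle action is Hamiltonian for a folded symplectic form if and only if it preserves a stable almost complex structure.

## 1. Introduction

Throughout, $M$ is a closed connected oriented manifold of dimension $2n\ge2$. A compact Lie group $G$ acts smoothly on $M$ and preserves the orientation.

Call a 2-form $\Omega$ *almost folded*, with *fold* $Z$, if $\Omega^n$ vanishes transversally with zero set $Z$ and $\Omega|_{TZ}$ has rank $2n-2$. A closed almost folded form is *folded symplectic*.

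A *moment map* for an invariant closed 2-form $\omega$ is an equivariant map $\mu:M\to\mathfrak g^*$ with $\iota_{\xi_M}\omega=-d\langle\mu,\xi\rangle$. Every class in $H^2_G(M;\mathbb R)$ is represented by such a pair. If $\lambda$ is an invariant 1-form, then $\omega+d\lambda$ has moment map $\langle\mu,\xi\rangle+\lambda(\xi_M)$, and the new pair represents the same class.

### Previous results

Without a group action, Cannas da Silva [C] proved that $M$ is folded symplectic if and only if it is stably almost complex. Her proof uses Eliashberg's folding theorem [E], which also controls the fold. Baykur [Ba] and Breen [Br] showed that the two sides of the fold can be made Weinstein.

With a group action, the main results classify structures that are already given [CGP, L, H]. Hockensmith [H] showed that the moment map of a toric folded symplectic manifold descends to a *unimodular map with folds* $\psi:W\to\mathfrak t^*$ on the orbit space. He classified the manifolds over a given $\psi$ by $H^2(W;\mathbb Z_T\times\mathbb R)$. This leaves open which actions admit such a $\psi$, and which folds occur.

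The best existence results I know concern origami forms, for which the null foliation on the fold is a circle fibration. Masuda and Park [MP] proved that every simply connected closed 4-manifold with an effective $T^2$-action is toric origami. Ayzenberg, Masuda, Park and Zeng [AMPZ] asked which half-dimensional torus actions are toric origami. They found quasitoric manifolds that are not, in every even dimension at least 6.

### New results

A *stratum* $S\subset M$ is the preimage of a connected component of an orbit-type set in $M/G$. Its *dimension* will always mean $\dim S/G$. Two forms *agree on orbits* if their pullbacks to every orbit are equal.

**Theorem A (prescribed fold).** *Let $\omega$ be an invariant closed 2-form with a moment map. Let $\Omega$ be an invariant almost folded form that agrees with $\omega$ on orbits. Suppose that its fold $Z$ meets every stratum of positive dimension. Then there is an invariant 1-form $\lambda$ such that $\omega+d\lambda$ is folded symplectic with fold exactly $Z$.*

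The hypothesis on $Z$ cannot be dropped. For $G$ trivial and $Z$ empty, the statement would make every almost complex manifold symplectic.

Write $\mathfrak o_p$ for the tangent space to the orbit through $p$. The group acts trivially on all summands $\mathbb R^\ell$ below.

**Theorem B (existence criterion).** *For an invariant closed 2-form $\omega$ with a moment map, the following are equivalent.*

1. *$\omega+d\lambda$ is folded symplectic for some invariant $\lambda$.*
2. *For some invariant $\lambda$ and some $\ell\ge1$, the bundle $TM\oplus\mathbb R^\ell$ has an invariant 2-form of constant rank $2n$ that agrees with $\omega+d\lambda$ on orbits. Its kernel is spanned by $\ell$ invariant sections that are independent modulo $\mathfrak o_p$ at every point $p$.*

*If these hold and $\dim M/G\ge3$, the fold $Z$ can be chosen with $Z/G$ connected.*

The restriction of $d\lambda$ to an orbit depends only on the values of $\lambda$ there, so condition 2 involves no derivatives. In two basic cases it becomes explicit.

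**Theorem C (toric actions).** *An effective action of $T=T^n$ on $M$ is Hamiltonian for some folded symplectic form if and only if it is locally standard and $M/T$ is stably parallelizable. Such a form then exists in every class of $H^2_T(M;\mathbb R)$, with connected fold if $n\ge3$.*

This covers all quasitoric manifolds, including the non-origami examples of [AMPZ]. It also covers all smooth complete toric varieties, projective or not, and all locally standard actions with $n\le3$. In contrast, the translation action of $T^4$ on the Kähler manifold $T^4\times\mathbb{CP}^2$ is Hamiltonian for no folded symplectic form.

**Theorem D (circles and finite groups).** *Suppose $\dim G\le1$. There is an invariant folded symplectic form with a moment map if and only if some $TM\oplus\mathbb R^{2k}$ has an invariant complex structure. Such a form then exists in every class of $H^2_G(M;\mathbb R)$.*

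These are existence statements. I make no claim about uniqueness or about the homotopy class of the resulting form.

### Method

We first construct invariant symplectic forms on the two sides of $Z$, with homotopic germs along $Z$. This follows the scheme of Gromov's theorem and Bierstone's equivariant version [Bi], with a separate argument for one-dimensional strata.

Poénaru's pleating idea (see [G, §2.1.3]) realizes the homotopy of germs at the cost of many extra folds. The idea of absorbing extra folds into a given one is Eliashberg's. We do this equivariantly, using an explicit plane map that joins all the pleats into one double spiral.

## 2. Formal potentials

From now on all functions, forms, maps, isotopies and subsets on $G$-manifolds are invariant or equivariant. We use these consequences of the slice theorem [Bre].

- Strata are locally finite, and the frontier of a stratum lies in strata of smaller dimension.
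- Vector fields are tangent to strata. Along a stratum, differentials of functions vanish on normal vectors.
- Compactly supported functions and vector fields on $S/G$ lift and extend to $M$, with support arbitrarily close to the preimage of their support.

We also use two forms of the homotopy formula.

**(P)** Suppose a 2-form $\beta$ pulls back to zero on a submanifold $Y$. The homotopy operator of a tubular neighbourhood gives a 1-form $\kappa$, linear in $\beta$, with $\kappa=0$ and $d\kappa=\beta$ at the points of $Y$.

**(H)** The pullbacks of a closed form by homotopic maps differ by $d\nu$, where $\nu$ vanishes wherever the homotopy is stationary.

Assume the hypotheses of Theorem A until the end of §5. Let $M_\pm=\{\pm\Omega^n\ge0\}$. Choose a collar of $Z$ with coordinate $x$, positive in $M_+$, such that $\partial_x\in\ker\Omega$ along $Z$. In this collar
$$\Omega=\Omega_x+x\,dx\wedge\theta_x,\qquad \theta_x\wedge\Omega_x^{n-1}\ne0,\tag{1}$$
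where $\Omega_x$ and $\theta_x$ are forms on $Z$.

Let $f(x)$ vanish near $0$ and equal $x$ outside a small interval. Replace $\omega$ by its pullback under $(z,x)\mapsto(z,f(x))$. By (H) this adds an exact form. Near $Z$, the form $\omega$ and its moment map are now pulled back from $Z$. We also write $\omega$ for this pullback on any product of $Z$ with an interval.

Let $N_\pm$ be $M_\pm$ with an open external collar attached. Use the collar coordinate $u=\pm x$, so that $u\ge0$ in $M_\pm$. Choose $g(u)>0$ equal to $1$ near $0$ and to $u$ outside a small interval. Replace (1) by
$$\Omega_{f(x)}+g(u)\,du\wedge\theta_{f(x)}.$$
This gives nondegenerate forms on $N_+$ and $N_-$ that agree with $\omega$ on orbits. They coincide near $Z$ in the coordinates $(z,u)$. We shrink the external collars whenever convenient.

A *formal potential* is a pair $(\lambda,\Omega)$, with $\Omega$ nondegenerate, whose *defect*
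$$\beta=\Omega-\omega-d\lambda$$
pulls back to zero on every orbit. Where $\beta=0$ we call it *genuine* and denote it by $\lambda$ alone. Thus we have formal potentials on $N_\pm$, with $\lambda=0$, that coincide near $Z$.

For an isotopy $h_s$ generated by $V_s$, put
$$h_s^\sharp\lambda=h_s^*\lambda+\int_0^s h_r^*(\iota_{V_r}\omega)\,dr.$$
Then $(h_s^\sharp\lambda,h_s^*\Omega)$ is a formal potential with defect $h_s^*\beta$.

## 3. Vertices and edges

Call the strata of dimensions 0 and 1 *vertices* and *edges*. Their union $A$ is closed. No vertex lies in $Z$, and every edge meets $Z$.

**Lemma 1.** *There are formal potentials on $N_\pm$ that coincide near $Z$ and are genuine near $A$.*

*Proof.* Near $Z$ we use product tubular neighbourhoods and make identical choices on $N_+$ and $N_-$.

**Step 1: a local correction.** Suppose $\beta$ pulls back to zero on $Y$. Take $\kappa$ from (P), and a cutoff $\chi$ equal to $1$ near $Y$. Replace the potential by
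$$\big(\lambda+\chi\kappa,\ \Omega+\chi(d\kappa-\beta)\big).\tag{2}$$
If the support of $\chi$ is thin, the second form is nondegenerate. The new defect is $(1-\chi)\beta-d\chi\wedge\kappa$, which vanishes on orbits and near $Y$.

Apply (2) at each vertex. Apply it also at one orbit outside $Z$ on each edge whose quotient is a circle. On each edge it remains to treat a compact interval of orbits. This interval meets $Z$, and the potential is genuine near its ends. By (2), it suffices to make the defect pull back to zero on the edge, without changing anything near the ends.

**Step 2: the data along an edge.** Lift the interval to a path $p(\tau)$ with constant stabilizer $H$, following collar lines near $Z$. Identify $\mathfrak k=(\mathfrak g/\mathfrak h)^H$ with the ideal of $\mathfrak g^H$ orthogonal to $\mathfrak h^H$. Then
$$T_pM=(\mathfrak k\oplus\mathbb Rp')\oplus E,\qquad \mathfrak o_p=\mathfrak k\oplus E_0,$$
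where $E$ is the sum of the nontrivial isotypic components and $E_0\subset E$. The two summands of $T_pM$ are orthogonal for every invariant 2-form. Trivialize $E$ along the path, compatibly with $E_0$.

Let $\mu(\tau)$ be the moment map of $\omega+d\lambda$ at $p(\tau)$. On the orbit, $\Omega$ equals
$$b_\mu(\xi,\eta)=\langle\mu,[\eta,\xi]\rangle.$$
The covector $\mu(\tau)$ is $H$-fixed and its restriction to $\mathfrak h$ is constant. It is therefore determined by $\mu|_{\mathfrak k}$.

Since $\mathfrak k\oplus\mathbb Rp'$ is symplectic, $b_\mu|_{\mathfrak k}$ has a one-dimensional kernel. Hence $\mathfrak k$ has rank one. Either $\mathfrak k=\mathfrak u(1)$, or $\mathfrak k=\mathfrak{su}(2)$ and $\mu|_{\mathfrak k}\neq0$. In the second case, multiply $p(\tau)$ by a path in $\exp\mathfrak k$, locally constant near $Z$, so that $\mu|_{\mathfrak k}$ stays on a fixed open ray.

In both cases a fixed $\xi\in\mathfrak k$ spans the kernel. The number $m=\langle\mu,\xi\rangle$ is a coordinate on the line or ray, and we write $b_m$ for $b_\mu$. Nondegeneracy on $\mathfrak k\oplus\mathbb Rp'$ means exactly that $\Omega(p',\xi_M)\neq0$. The sign of this number changes exactly at $Z$. For a genuine potential the number equals $dm/d\tau$.

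**Step 3: the normal data can follow any change of $m$.** Consider pairs $(m,\sigma)$, where $\sigma$ is an $H$-invariant symplectic form on $E$ with $\sigma|_{E_0}=b_m|_{E_0}$. Let $\mathcal E$ be the component of this space containing our path. It is open in an affine space, so the projection $m:\mathcal E\to I$ is a submersion onto an open interval.

Let $P$ be the identity component of the group of $H$-automorphisms of $E$ fixing $E_0$ pointwise. We claim that $P$ acts transitively on each fibre of $\mathcal E\to I$, with connected stabilizers.

The group of $H$-equivariant isometries of an invariant symplectic form is connected. Indeed, it retracts onto the centralizer of $H$ in a unitary group, and that centralizer is a product of unitary groups.

Two forms in one fibre are homotopic, so they are related by an element of the identity component of $GL(E)^H$. Apply Witt's extension theorem on each isotypic component. It lets us compose this element with an isometry so that it fixes $E_0$ pointwise. The result lies in $P$, because the components of both linear groups are detected by determinant signs on the multiplicity spaces of real type. This proves transitivity.

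The stabilizer of $\sigma$ is an extension of the equivariant isometry group of $E_0^\sigma/(E_0\cap E_0^\sigma)$ by a unipotent group. It is therefore connected, which proves the claim.

A submersion onto an interval with connected fibres has a section: join successive local sections along paths in the fibres. Applying this first to $\mathcal E\to I$ gives a section $m\mapsto\sigma_m$. Applying it again, with cosets of stabilizers as fibres, gives a path $g(\tau)\in P$ with
$$\Omega|_E=g(\tau)\cdot\sigma_{m(\tau)}.$$
We take $g$ locally constant near $Z$, where the data are constant.

**Step 4: making $m$ monotone on each segment.** Choose a continuous function $m_1(\tau)\in I$ with these properties:

- it equals $m$ near the ends;
- off $Z$ it is smooth, and its derivative has the sign of $\Omega(p',\xi_M)$;
- near each point of $Z$ it has the form $\text{const}\pm u$.

This is possible because there is at least one turning point. Put the maxima above both end values and the minima below both.

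Put $m_t=(1-t)m+tm_1$, with corresponding moment values $\mu_t$. Define $\Omega_t(\tau)$ to be $g(\tau)\cdot\sigma_{m_t(\tau)}$ on $E$ and $b_{m_t}$ on $\mathfrak k$, with
$$\Omega_t(p',\cdot)|_{\mathfrak k}=(1-t)\,\Omega(p',\cdot)|_{\mathfrak k}+t\,\frac{d\mu_1}{d\tau}\Big|_{\mathfrak k}.$$
These forms are nondegenerate and restrict to $b_{m_t}$ on the orbit. They equal $\Omega$ when $t=0$ and when $\tau$ is near the ends.

**Step 5: extension off the edge.** Choose 1-forms $\nu_{t,\tau}$ near the edge, smooth in the parameters, such that at $p(\tau)$
$$\nu_{t,\tau}(\eta_M)=\langle\mu_t-\mu,\eta\rangle,\qquad d\nu_{t,\tau}=\Omega_t-\Omega.$$
To obtain the first equation, pull back an invariant 1-form from $G/H$. The second equation then holds on the orbit, and (P) corrects it in the remaining directions. These choices can be made linearly in the data, so $\nu_{t,\tau}=0$ when $t=0$ or $\tau$ is near the ends.

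Extend $\tau$ to a function on a tube around the edge, and let $\chi$ be a thin cutoff equal to $1$ near the edge. At a point $q$, add $\nu_{t,\tau}$ to $\lambda$ and $d\nu_{t,\tau}$ to $\Omega$, and then substitute $(t,\tau)=(\chi(q),\tau(q))$.

The new 2-form is nondegenerate. The defect changes by terms divisible by $d\chi$ or $d\tau$, so it still vanishes on orbits. By the choice of $\Omega_1(p',\cdot)$, it now pulls back to zero on the edge. Apply (2). ∎

## 4. The two sides of the fold

We use the relative holonomic approximation theorem [EM, Theorem 3.1.1] in the following form.

> Let $K$ be a compact subcomplex of positive codimension in a triangulated manifold $B$. Let $F$ be a section of $J^1(B,\mathbb R^m)$ that is holonomic near a subcomplex $K'\subset K$. There are a $C^0$-small isotopy $g_s$, fixed near $K'$, and a function defined near $g_1(K)$ whose 1-jet is arbitrarily close to $F$ and equals $F$ near $K'$.

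In the next two lemmas, $N$ is a Riemannian $G$-manifold and $A$ is the union of its vertices and edges. The set $L\subset N$ is compact and contains no entire stratum of dimension at least 2.

**Lemma 2.** *Let $\rho:N\to\mathbb R^m$ vanish near $A$, and let $\varepsilon>0$. There are a compactly supported isotopy $h_s$, fixed near $A$, and a function $\tilde\rho$ such that*
$$|\tilde\rho-\rho|<\varepsilon,\qquad|d\tilde\rho|<\varepsilon\qquad\text{on }h_1(L).\tag{3}$$

*Proof.* Start with $\tilde\rho=\rho$. At each stage let $U$ be the open set where the two inequalities hold. It contains $A$. We treat the other strata meeting $L$ in order of increasing dimension, moving $L$ as we go.

Suppose $U$ contains the intersection of $L$ with all earlier strata. Work in the quotient $B=S/G$ of the next stratum, with its quotient metric. There $L\setminus U$ is compact. Choose a compact connected codimension-zero submanifold $Q\subset B$ whose interior contains $L\setminus U$ and a point outside $L$.

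The closed set $C=L\setminus\operatorname{Int}Q$ lies in $U$. Choose a cutoff $\chi$ supported in $U$ and equal to $1$ near $C$. By convexity, the section
$$F=\chi\,j^1\tilde\rho+(1-\chi)(\rho,0)$$
satisfies the two inequalities everywhere.

Triangulate $Q$ finely. Apply holonomic approximation to its codimension-one skeleton, relative to the simplices meeting $C$. Move $L$ and $Q$ by the resulting isotopy, which we take to be fixed near $C$. We obtain a function that equals $\tilde\rho$ near $C$. It is defined, and satisfies the inequalities, on $C\cup Q$ minus finitely many disjoint closed discs in $\operatorname{Int}Q$.

The manifold $\operatorname{Int}Q$ is connected, and $\operatorname{Int}Q\setminus L$ is open and nonempty. So an isotopy supported in $\operatorname{Int}Q$ moves $L$ off these discs.

Cut off the change in $\tilde\rho$ away from $L$. Extend this change and the isotopies to $N$, with supports disjoint from $A$ and the earlier strata. Differentials of functions have no normal component along $S$, so the inequalities hold in $N$ at the points of $L\cap S$. ∎

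**Lemma 3.** *Let $N$ be open and relatively compact in a manifold carrying formal potentials $(\lambda_t,\Omega_t)$, $0\le t\le1$, all genuine on a neighbourhood of $A$. There are an isotopy $h_s$ as in Lemma 2 and 1-forms $\nu_t$ such that*
$$\big(\lambda_t+s\nu_t,\ \Omega_t+s(d\nu_t-\beta_t)\big),\qquad0\le s\le1,\tag{4}$$
*are formal potentials near $h_1(L)$, genuine for $s=1$. The forms $\nu_t$ vanish near $A$, and $\nu_t=0$ whenever $\beta_t\equiv0$.*

*Proof.* Apply (P) at each orbit. This gives 1-forms whose differentials are as close to $\beta_t$ as we wish on a small tube, uniformly in $t$. Near $A$ we can use the zero form.

Take a finite partition of unity near $\overline N$ and omit the term near $A$. We obtain functions $\rho_i$ and, after cutting off, global forms $\kappa_{i,t}$, all vanishing near $A$. The sum $\sum\rho_i\,d\kappa_{i,t}$ is arbitrarily close to $\beta_t$ on $N$.

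Apply Lemma 2 to $\rho=(\rho_i)$ and put $\nu_t=\sum\tilde\rho_i\kappa_{i,t}$. By (3),
$$d\nu_t=\sum d\tilde\rho_i\wedge\kappa_{i,t}+\sum\tilde\rho_i\,d\kappa_{i,t}$$
is arbitrarily close to $\beta_t$ near $h_1(L)$. So the 2-forms in (4) are nondegenerate there. The defect of (4) is $(1-s)\beta_t$. The last assertion follows from linearity in (P). ∎

**Proposition 4.** *There are genuine potentials $\lambda_\pm$ near $M_\pm\subset N_\pm$. On some collar $Z\times(-\varepsilon,\varepsilon)$ they are joined by a path of genuine potentials that is constant near $A$.*

*Proof.* Every stratum of $N_\pm$ of positive dimension reaches the external collar, by the hypothesis on $Z$. So Lemma 3 applies with $L=M_\pm$ to the potentials of Lemma 1. Put $\lambda_\pm=h_1^\sharp(\lambda+\nu)$.

First pull back the original potential by $h_s$, and then follow the pullback of (4) by $h_1$. This joins the original potential to $\lambda_\pm$ through formal potentials near $M_\pm$. The two original potentials coincide near $Z$. We therefore obtain, on a collar, a path $(\lambda_t,\Omega_t)$ of formal potentials from $\lambda_+$ to $\lambda_-$, constant near $A$.

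Apply Lemma 3 to this path on a smaller collar, with $L=Z\times\{0\}$. Since $\nu_0=\nu_1=0$, the genuine potentials $h_1^\sharp(\lambda_t+\nu_t)$ join $h_1^\sharp\lambda_+$ to $h_1^\sharp\lambda_-$ near $Z$. Complete the path at both ends with $h_s^\sharp\lambda_\pm$. ∎

## 5. Joining the sides with one fold

A *fold map* is an equidimensional map whose Jacobian vanishes transversally and whose kernel is transverse to the singular set. It pulls back symplectic forms to folded symplectic forms.

The map $(x,y)\mapsto(x^2,\zeta(y))$ fails to be a fold map where its singular lines cross. The next lemma removes these crossings for a suitable zigzag $\zeta$.

**Lemma 5.** *Fix $a>0$. For all sufficiently small $r>0$ and all $k\ge1$, there are an odd function $\zeta:\mathbb R\to\mathbb R$ and a fold map $F:\mathbb R^2\to\mathbb R^2$ with these properties.*

1. *$\zeta(y)=y$ for $|y|\ge3r$, and $|\zeta|\le3r$ elsewhere. Its critical points $y_1<\dots<y_{2k}$ are nondegenerate, with values alternately $r$ and $-r$.*
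2. *$F$ is within $a$ of $(x^2,\zeta(y))$, and equals this map outside $[-3a,3a]^2$.*
3. *The singular set of $F$ consists of $2k+1$ disjoint arcs. They join the lower end of the $y$-axis to the right half-line at height $y_1$; the left half-line at height $y_j$ to the right half-line at height $y_{j+1}$, for $j<2k$; and the left half-line at height $y_{2k}$ to the upper end of the $y$-axis.*

*Proof.* Let $\delta(y)=(e(y),\zeta(y))$ be a regular curve that runs up the vertical axis, makes $k$ clockwise turns around a circle of radius $r$, and continues up the axis.

To construct it, prescribe the curvature as an even function of arclength. The curvature equals $-1/r$ on a central interval and rises to $0$ over intervals of length $r$ on either side. Choose the central length so that the total turning is $-2\pi k$. By symmetry the two straight ends lie on one line. Translate and reparametrize so that $\zeta$ is odd and $\delta(y)=(0,y)$ for $|y|\ge3r$.

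Then $|e|\le4r$. Each transition turns by less than $\pi/2$, so $\delta$ runs along the circle wherever $\zeta'\le0$. Property 1 follows.

Let $\chi$ be a cutoff equal to $1$ on $[-a,a]$ and supported in $(-2a,2a)$. Let $b$ be an odd function supported in $(-3a,3a)$ and constant on $[a,2a]$, with $b'>0$ and $xb''\le0$ on $(-a,a)$. Scale $b$ so that $\max|b|<a/2$ and $\max|\chi'|\max|b|<1$.

The curve $\gamma(x)=(x^2,b(x))$, $|x|\le a$, makes a clockwise half turn. Its tangent points left, then up, then right, and its curvature is negative for $|x|<a$.

Take $r$ so small that $8r<a$, that $4r\max|\chi'|<a$, and that $1/r$ exceeds the absolute curvature of $\gamma$. These conditions do not involve $k$. Set
$$F(x,y)=\big(x^2+\chi(x)e(y),\ \zeta(y)+\chi(y)b(x)\big).$$
Property 2 is clear. We check the singularities in three regions.

*For $|y|\ge a$,* the Jacobian is $2x(1+\chi'(y)b(x))$, and $\partial_yF\ne0$. There is a fold along $x=0$.

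*For $|y|\le a\le|x|$,* we have $\chi(x)b'(x)=0$. The Jacobian is $(2x+\chi'(x)e(y))\zeta'(y)$, and $\partial_xF\ne0$. There are folds along the lines $y=y_j$.

*For $|x|,|y|\le a$,* we have $F=\gamma(x)+\delta(y)$. Use arclength parameters, tangent angles $\alpha_\gamma,\alpha_\delta$, and curvatures $\kappa_\gamma,\kappa_\delta\le0$. The Jacobian is $\sin(\alpha_\delta-\alpha_\gamma)$. We show that $\alpha_\delta-\alpha_\gamma$ has nonzero derivative along the kernel.

- If the tangents are equal, the kernel is spanned by $(1,-1)$ and the derivative is $-\kappa_\gamma-\kappa_\delta$. This is positive. Indeed, $\kappa_\gamma$ vanishes only where the tangent is horizontal, and there $\kappa_\delta=-1/r$.
- If the tangents are opposite, the kernel is spanned by $(1,1)$ and the derivative is $\kappa_\delta-\kappa_\gamma$. Here $\zeta'\le0$, so $\kappa_\delta=-1/r<\kappa_\gamma$.

Thus $F$ is a fold map.

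In the central square, each height $y\notin\{y_j\}$ contains exactly one singular point $(x(y),y)$. Both tangents turn clockwise, so $x(y)$ runs from $-a$ to $a$ between consecutive $y_j$. It runs from $0$ to $a$ below $y_1$, and from $-a$ to $0$ above $y_{2k}$. This proves property 3. ∎

Call a genuine potential $\lambda$ near $Z\times\{0\}$ *attainable* if there is a 1-form $\Lambda$ on $Z\times[-1,1]$ such that:

- $\omega+d\Lambda$ is folded symplectic with fold $Z\times\{0\}$;
- $\Lambda=\lambda_+$ near $x=-1$, under the identification $u=-1-x$;
- $\Lambda=\lambda$ near $x=1$, under the identification $u=x-1$.

The potential $\lambda_+$ is attainable. To see this, pull it back by a small function $u(x)$ that has the required germs at $\pm1$ and whose only critical point is a nondegenerate minimum at $0$.

A *product region* in $Z$ is an open subset $\Sigma\times\mathbb R$, where $\Sigma$ is a closed hypersurface and $G$ acts trivially on $\mathbb R$.

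**Lemma 6.** *Let $\lambda_t$ be a path of genuine potentials on $Z\times[-\varepsilon,\varepsilon]$. Suppose it is independent of $t$ outside $K\times[-\varepsilon,\varepsilon]$, where $K$ is a compact subset of a product region. If $\lambda_0$ is attainable, so is $\lambda_1$.*

*Proof.* Let $\Lambda$ attain $\lambda_0$, and put $\sigma=\omega+d\Lambda$. Shrink $\varepsilon<1/2$ so that $\Lambda=\lambda_0$ for $x\ge1-\varepsilon$.

**Step 1: normal form.** After an isotopy supported near $x=0$, we may assume that $\sigma$ is, near $x=0$, the pullback of a symplectic form $\hat\sigma$ under $(z,x)\mapsto(z,x^2)$.

This is the equivariant normal form of [CGW] and [H, §4]. We recall the proof, which applies to disconnected $G$. In a collar as in (1), closedness gives $\sigma=\sigma_0+d(x^2\alpha_x)$. Interpolate linearly between $\alpha_x$ and $\alpha_0$. The primitives differ by $O(x^3)$ and the inverse forms have simple poles, so the Moser vector field is smooth and vanishes on the fold. Take $\hat\sigma=\sigma_0+d(u\alpha_0)$, and use uniqueness of equivariant collars.

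**Step 2: pleats.** Let $y$ be the $\mathbb R$-coordinate of the product region, and put $x_0=1-\varepsilon/2$. In the $(x,y)$-strip, draw a rectangle $c$ with rounded corners, vertical sides $x=\pm x_0$, and horizontal sides $y=y^\pm$. Make it tall enough that the straight vertical sides extend beyond the $y$-values of $K$.

Let $\Pi$ be the map that replaces the signed distance $w$ to $c$ by $\zeta(w)$. It is the identity outside a thin annulus. Multiply by $\mathrm{id}_\Sigma$ and extend by the identity to $Z\times[-1,1]$.

The form $\Pi^*\sigma$ is folded symplectic except near the two crossings $(0,y^\pm)$. Near each crossing, after translating $y$, it is the pullback of $\hat\sigma$ under $\mathrm{id}_\Sigma\times(x^2,\zeta(y))$. The formula is the same at both crossings because $\zeta$ is odd.

At both crossings replace this map by $\mathrm{id}_\Sigma\times F$. Here $a$ and then $r$ are chosen small, and $k$ is still arbitrary. The result is a folded symplectic form $\sigma'$. By (H), $\sigma'=\omega+d\Lambda'$ with $\Lambda'=\Lambda$ near $x=\pm1$.

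**Step 3: the new fold.** The singular circles of $\Pi$ are parallel to $c$. Number them $1,\dots,2k$ from the outside, and let $L_j,R_j$ be their left and right halves. Let $J$ be the segment of the $y$-axis inside the innermost circle. By Lemma 5:

- the lower crossing joins the incoming axis to $R_1$, each $L_j$ to $R_{j+1}$, and $L_{2k}$ to $J$;
- the upper crossing joins $J$ to $R_{2k}$, each $R_j$ to $L_{j+1}$, and $L_1$ to the outgoing axis.

The fold in the strip is therefore a single embedded arc, passing through
$$R_1,L_2,R_3,\dots,L_{2k},\ J,\ R_{2k},L_{2k-1},\dots,R_2,L_1.$$
It agrees with the $y$-axis outside a compact set. By the smooth Schoenflies theorem, a compactly supported isotopy of the open strip carries it to the $y$-axis.

**Step 4: following the path.** For $z$ near $K$ and $x\ge1-\varepsilon$, the form $\sigma'$ is the pullback of $\omega+d\lambda_0$ under
$$(z,x)\mapsto(z,u(x)),\qquad u(x)=x_0-1+\zeta(x-x_0).$$
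Between its critical points, $u$ traverses an interval of length $2r$ a total of $2k-1$ times. We can therefore choose a function $t(x)$ that increases from $0$ to $1$ over these intervals, is constant near each critical point, and satisfies $|dt/du|\le1/(kr)$.

Add to $\Lambda'$ the pullback of $\lambda_t-\lambda_0$, evaluated at $t=t(x)$ and extended by zero. Where $t$ is locally constant, the new 2-form is the pullback of the symplectic form $\omega+d\lambda_t$. Elsewhere $u$ is a local coordinate, and the new form is
$$\omega+d\lambda_t+\frac{dt}{du}\,du\wedge\partial_t\lambda_t.$$
This is nondegenerate for large $k$. So the new form is folded symplectic with the same fold as $\sigma'$, and its potential equals $\lambda_1$ near $x=1$.

Finally, straighten the fold by $\mathrm{id}_\Sigma$ times the isotopy of Step 3, and use (H). ∎

**Proof of Theorem A.** Take the path $\lambda_t$ of Proposition 4. After shrinking the collar, it is constant outside $K_0\times[-\varepsilon,\varepsilon]$ for some compact $K_0\subset Z\setminus A$.

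Every orbit $O\subset K_0$ lies in a product region. Indeed, its stratum in $Z$ has positive dimension, so some function on $Z$ is regular along $O$. By Sard's theorem, the gradient flow carries $O$ into a regular level set. Flow this level set back and take a bicollar.

Cover $K_0$ by finitely many product regions. Choose cutoffs $\varphi_i$ compactly supported in them, with sum $1$ on $K_0$. For a sufficiently fine subdivision $\{t_j\}$ of $[0,1]$, the potentials
$$\lambda_{t_j}+(\varphi_1+\dots+\varphi_i)(\lambda_{t_{j+1}}-\lambda_{t_j})$$
are genuine, as are the linear paths between consecutive ones. This holds because they are $C^1$-close to $\lambda_{t_j}$. Each of these linear paths satisfies the hypothesis of Lemma 6. Hence $\lambda_-$ is attainable.

The forms $\lambda_+$, $\Lambda$ and $\lambda_-$ now glue to a 1-form $\lambda$ on
$$M_+\cup(Z\times[-1,1])\cup M_-.$$
A reparametrization of the collar identifies this manifold with $M$, preserves $\omega$, and sends $Z\times\{0\}$ to $Z$. ∎

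## 6. The existence criterion

Call an invariant section $X$ of $TM\oplus\mathbb R^\ell$ *admissible* if $X(p)\notin\mathfrak o_p$ for all $p$. Equivalently, it induces a nowhere zero section of $TB\oplus\mathbb R^\ell$ on the quotient $B$ of each stratum.

By the slice theorem, admissibility at $p$ means that either the $\mathbb R^\ell$-component is nonzero or some invariant function has nonzero derivative along $X(p)$. In particular it is an open condition. Homotopies below are through admissible sections.

**Lemma 7.**

1. *If $X_0$ and $X_1$ are homotopic, some bundle automorphism that is the identity on every $\mathfrak o_p$ carries $X_0$ to $X_1$.*
2. *If $\ell\ge2$, any two admissible sections are homotopic.*
3. *If $\ell=1$, every admissible section is homotopic to a section $(v,h)$ such that $dh(v)\ne0$ along $\{h=0\}$, and $\{h=0\}$ meets every stratum of positive dimension.*

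*Proof.* For part 1, a partition of unity gives covector fields $\eta_t$ that vanish on orbits and satisfy $\eta_t(X_t)=1$. Solve
$$\dot\Phi_t=(\dot X_t\otimes\eta_t)\Phi_t,\qquad\Phi_0=\mathrm{id}.$$
Then $\Phi_tX_0=X_t$, and $\Phi_t$ fixes each $\mathfrak o_p$ pointwise.

For parts 2 and 3, we deform $X$ to a target $X'$, stratum by stratum in order of increasing dimension. Suppose $X=X'$ near the earlier strata. On the next quotient $B=S/G$, of dimension $d$, they induce nowhere zero sections of $TB\oplus\mathbb R^\ell$ that agree outside a compact set.

Suppose these sections are homotopic with compact support. Lift and extend the homotopy, and cut off its time parameter near $S$. Then interpolate linearly near $S$. By openness, this is an admissible deformation that makes $X=X'$ near $S$ too.

If $\ell\ge2$, the required homotopy exists because $S^{d+\ell-1}$ is $d$-connected. This proves part 2.

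If $\ell=1$, start with $X'=(v,h)=(0,1)$ and allow the following change, which we call a *flip*. Take a small tube around an orbit of $S$, disjoint from $\{h=0\}$ and the earlier strata. Make $v$ the outward radial field near the orbit. Then reverse the sign of $h$ on a smaller tube, with $dh(v)\neq0$ along its boundary.

For $d=0$, the only obstruction is the sign of $h$, which a flip corrects.

For $d\ge1$, Hopf's theorem gives a single obstruction in $H^d_c(B;\mathbb Z^{\mathrm{or}})=\mathbb Z$. It is the signed number of zeros of a generic homotopy between the two sections. A flip contributes one nondegenerate zero, at the central orbit, whose sign is determined by the previous sign of $h$ there.

Make one flip, so that $h$ takes both signs on $S$. Further flips then change the obstruction by $+1$ or $-1$ at will, so we can make it vanish. ∎

**Proof of Theorem B.** *1 implies 2.* Let $\sigma=\omega+d\lambda$ be folded symplectic, and write it as in (1). Choose a 1-form $\theta$ that equals $\pm\theta_0$ near $Z$, with one sign for each component of $Z/G$. On $TM\oplus\mathbb R$, put
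$$\tilde\Omega=\sigma+\theta\wedge ds.$$
This form has rank $2n$. Its kernel is transverse to $TM$ off $Z$, and is spanned by $\partial_x$ along $Z$. So the section $X=(v,h)$ defined by $\iota_X(\mathrm{vol}\wedge ds)=\tilde\Omega^n$ is admissible.

The function $h$ vanishes transversally along $Z$. For later use, choose the signs of $\theta$ so that $dh(v)>0$ there.

*2 implies 1.* If $\ell\ge2$, Lemma 7 lets us assume that one of the kernel sections is the last basis vector of $\mathbb R^\ell$. Taking the quotient by this vector reduces $\ell$ by one. So we may assume $\ell=1$, with kernel spanned by a section $(v,h)$ as in Lemma 7(3).

Let $\Omega$ be the restriction of the form to $TM$. Then $\Omega^n$ is $h$ times a volume form. Along $Z=\{h=0\}$, the space $TZ$ maps onto a hyperplane of the symplectic space $(TM\oplus\mathbb R)/\mathbb R(v,0)$. So $\Omega|_{TZ}$ has rank $2n-2$, and Theorem A applies.

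*Connected fold.* Let $B$ be the quotient of the principal stratum. It is connected, of dimension $d\ge3$. Take a folded symplectic form whose fold meets all strata of positive dimension, as just constructed. Form $\tilde\Omega$ and $X=(v,h)$ as above, with $dh(v)>0$ along $Z$.

Every component of $Z/G$ meets $B$. Join these components by tubes along arcs in $B$. This gives a section $X'=(v',h')$ with $\{h'=0\}/G$ connected and $dh'(v')>0$ on $\{h'=0\}$. It differs from $X$ only over a compact subset of $B$. As in Lemma 7, the only obstruction to a homotopy between $X$ and $X'$ is an integer.

If $d\ge4$, attach small trivial 1-handles or 2-handles to $\{h'\le0\}$ inside $B$. The boundary stays connected. By the Poincaré–Hopf theorem, the two operations change the integer by $1$ in opposite directions. So we can make it zero.

If $d=3$, identify $TB\oplus\mathbb R$ with the quaternions over a ball. Multiplication by a map $(D^3,\partial D^3)\to(S^3,1)$ changes the integer by any prescribed amount. This automorphism lifts to $TM\oplus\mathbb R$ and is the identity on orbit directions.

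In either case, Lemma 7(1) gives an automorphism that fixes orbit directions and carries $X'$ to $X$. Pull back $\tilde\Omega$, restrict to $TM$, and apply Theorem A. ∎

## 7. Tori, circles and finite groups

For a torus, a 2-form with a moment map vanishes on orbits. Agreement on orbits in Theorem B therefore means that the orbits are isotropic. The condition is the same for every class in $H^2_T(M;\mathbb R)$.

**Proof of Theorem C.** *Necessity.* Local standardness is due to Hockensmith [H]; here is a short proof. Take $\tilde\Omega$ and $X$ on $TM\oplus\mathbb R$ as in §6. A stabilizer $H$ acts faithfully and symplectically on $(T_pM\oplus\mathbb R)/\mathbb RX$. It fixes an isotropic subspace of dimension $n-\dim H$. The fixed subspace is symplectic, so its complement has dimension $2l\le2\dim H$. Thus $H$ embeds in $U(1)^l$ with $l\le\dim H$. Hence $H=U(1)^l$, acting in the standard way.

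So $W=M/T$ is a manifold with corners. Over its interior, pairing with orbit directions by $\tilde\Omega$ gives a surjection $TW\oplus\mathbb R\to\mathfrak t^*$. Its kernel is spanned by the image of $X$. Hence $W$ is stably parallelizable.

*Sufficiency.* The orbit space $W$ is a manifold with faces [KK]. Let $F_1,\dots,F_m$ be its facets, with defining functions $x_i\ge0$. Let $a_i\in\mathfrak t$ be a primitive generator of the stabilizer over the interior of $F_i$. Consider the bundle maps
$$TW\oplus\mathbb R^m\to\mathbb R^m,\qquad(w,b)\mapsto\big(dx_i(w)+x_ib_i\big)_i,$$
$$\mathfrak t^*\oplus\mathbb R^m\to\mathbb R^m,\qquad(\eta,b)\mapsto\big(\langle\eta,a_i\rangle+x_ib_i\big)_i.$$
Both are surjective, because the $dx_i$ and the $a_i$ belonging to the facets through any point are independent.

Both kernels have rank $n$ and are stably trivial. They become isomorphic after adding a trivial bundle. So, for some $\ell\ge1$, there is an isomorphism
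$$TW\oplus\mathbb R^\ell\to\mathfrak t^*\oplus\mathbb R^\ell$$
that commutes with the two surjections. Its $\mathfrak t^*$-component $\Psi$ is onto, its kernel bundle $\ker\Psi$ is trivial, and
$$\langle\Psi,a_i\rangle=dx_i\quad\text{at the points of }F_i.\tag{5}$$

Use standard charts in $\mathbb C^l\times T^{n-l}\times\mathbb R^{n-l}$, with angular coordinates $\phi_j$. Label and conjugate the complex coordinates so that $a_j$ rotates $z_j$ positively. Each chart gives a flat connection $(d\phi_j)$ on its free part.

Two such connections differ by a smooth form on $W$. Indeed, suppose a function $f$ has the same weight as $z_j$. By Schwarz's theorem [S], $\bar z_jf$ is a smooth function on $W$. It vanishes on the facet, so $f/z_j$ is smooth on $W$. Transition maps therefore multiply the $z_j$ by nonvanishing smooth functions on $W$.

Patch these connections to a connection $\theta$ on the free part of $M$. Locally $\theta_j=d\phi_j+\gamma_j$, with $\gamma_j$ smooth on $W$. Pull $\Psi$ back to $TM\oplus\mathbb R^\ell$ and put
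$$\tilde\Omega=\langle\Psi\wedge\theta\rangle=\sum_j\Psi_j\wedge\theta_j.$$

For $j\le l$, equation (5) gives $\Psi_j=c_j\,d|z_j|^2+|z_j|^2\nu_j$, with $c_j>0$ and $\nu_j$ smooth. The forms $d|z_j|^2\wedge d\phi_j$ and $|z_j|^2d\phi_j$ are smooth. Hence $\tilde\Omega$ extends smoothly over $M$, with isotropic orbits.

At a point with $z_1=\dots=z_l=0$, the form $\tilde\Omega$ is a symplectic form on $\mathbb C^l$ plus $\sum_{j>l}\Psi_j\wedge\theta_j$. Since $\Psi$ is onto, it has rank $2n$. Its kernel projects isomorphically onto $\ker\Psi$. A trivialization of $\ker\Psi$ therefore supplies the sections required in Theorem B, which gives all the assertions. ∎

The same formula identifies the possible folds in Hockensmith's classification.

**Corollary 8.** *Let the $T^n$-action be locally standard. Let $\bar Z\subset W$ be a hypersurface that is transverse to the faces and meets every face of positive dimension. It is the image of the fold of a toric folded symplectic form if and only if there is a bundle map $\Psi:TW\to\mathfrak t^*$ such that:*

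- *along each facet $F_i$, the covector $\langle\Psi,a_i\rangle$ is a nonzero multiple of $dx_i$;*
- *$\det\Psi$ vanishes transversally with zero set $\bar Z$, and $\ker\Psi$ is transverse to $\bar Z$.*

*Proof.* For necessity take $\Psi=d\psi$, where $\psi$ is the orbital moment map, a unimodular map with folds [H].

For sufficiency put $\Omega=\langle\Psi\wedge\theta\rangle$. It extends smoothly as above, and $\Omega^n$ is $\det\Psi$ times a volume form. The line $\ker\Psi$ is tangent to the faces, and its horizontal lift lies in $\ker\Omega$ and is transverse to the fold. So $\Omega$ is almost folded with isotropic orbits. Apply Theorem A. ∎

**Proof of Theorem D.** Suppose a folded symplectic form exists. By §6, $TM\oplus\mathbb R\cong E\oplus\mathbb R$ for an equivariant symplectic bundle $E$. Hence $TM\oplus\mathbb R^2$ has an invariant complex structure.

Conversely, let $\hat\Omega$ be a nondegenerate 2-form on $TM\oplus\mathbb R^\ell$, with $\ell\ge2$ even. The orbits have dimension at most one, so agreement on orbits is automatic.

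Perturb the last coordinate covector $ds_\ell$ to a covector field $\eta$ that vanishes on orbits and for which $X=\hat\Omega^{-1}\eta$ is admissible. This can be done stratum by stratum. Over a quotient $B$ of dimension $d$, the section $\eta$ of $(TB\oplus\mathbb R^\ell)^*$ must avoid a subbundle of rank at most one. That subbundle has codimension at least $d+\ell-1>d$, so a small generic perturbation suffices.

Forgetting the last coordinate identifies $\ker\eta$ with $TM\oplus\mathbb R^{\ell-1}$ and fixes orbit directions. The restriction of $\hat\Omega$ to $\ker\eta$ has kernel spanned by $X$.

If $\ell=2$, Theorem B applies. If $\ell\ge4$, Lemma 7 lets us make $X$ the last basis vector. Taking the quotient gives a nondegenerate form on $TM\oplus\mathbb R^{\ell-2}$, and we conclude by induction. ∎

## References

[AMPZ] A. Ayzenberg, M. Masuda, S. Park, H. Zeng, *Toric origami structures on quasitoric manifolds*, arXiv:1409.6855.

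[Ba] R. İ. Baykur, *Kähler decomposition of 4-manifolds*, Algebr. Geom. Topol. 6 (2006).

[Bi] E. Bierstone, *Equivariant Gromov theory*, Topology 13 (1974).

[Br] J. Breen, *Folded symplectic forms in contact topology*, arXiv:2311.16058.

[Bre] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[C] A. Cannas da Silva, *Fold-forms for four-folds*, J. Symplectic Geom. 8 (2010), arXiv:0909.4067.

[CGP] A. Cannas da Silva, V. Guillemin, A. R. Pires, *Symplectic origami*, Int. Math. Res. Not. (2011), arXiv:0909.4065.

[CGW] A. Cannas da Silva, V. Guillemin, C. Woodward, *On the unfolding of folded symplectic structures*, Math. Res. Lett. 7 (2000).

[E] Y. Eliashberg, *On singularities of folding type*, Math. USSR Izv. 4 (1970); *Surgery of singularities of smooth mappings*, ibid. 6 (1972).

[EM] Y. Eliashberg, N. Mishachev, *Introduction to the h-Principle*, AMS, 2002. See also arXiv:math/0101196.

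[G] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[H] D. Hockensmith, *A classification of toric, folded-symplectic manifolds*, arXiv:1511.08108.

[KK] Y. Karshon, S. Kuroki, *Classification of locally standard torus actions*, arXiv:2507.15004.

[L] C. R. Lee, *Folded symplectic toric four-manifolds*, arXiv:1508.01137.

[MP] M. Masuda, S. Park, *Toric origami manifolds and multi-fans*, Proc. Steklov Inst. Math. 286 (2014).

[S] G. Schwarz, *Smooth functions invariant under the action of a compact Lie group*, Topology 14 (1975).
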